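\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{Feynman graph series for general functional measures
beyond formal perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
Djah, Gottschalk and Ouerdiane expanded the free energy density of a
polynomially perturbed functional measure in generalized Feynman graphs and
obtained its thermodynamic limit as a formal power series. We prove that this
series is the asymptotic expansion of the actual free energy density, with an
explicit remainder bound that is uniform in the volume. It suffices that the
truncated $n$-point functions of the free measure are summable, with norm at
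most $A^nn!$. No decay rate, Markov property or Gaussian structure is used. For
an interaction of degree $p$ the $N$-th remainder is at most
$C^N(N!)^{p-1}\beta^N$. The exponent $p-1$ is optimal. So is the growth
condition: under any faster growth the series can be wrong already in first
order, and for $d\geq2$ this happens even with exponential clustering. We also
expand the averaged moment functions. The results are applied to measures of
L\'evy type and to gases of charged particles with many-body forces, for which
the pressure is shown to exist at all temperatures and activities.

\medskip
\noindent{\bf Key words}: {\em generalized Feynman graphs, truncated moments,
free energy density, asymptotic series, L\'evy fields.}

\medskip
\noindent{\bf MSC (2020)}: 82B05, 82B21, 81T15, 60G60

\tableofcontents
}

\section{Introduction}

Let $V\geq0$ be a random variable with moments of all orders. By Taylor's
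formula, $\log\langle e^{-\beta V}\rangle$ has an asymptotic expansion as
$\beta\searrow0$, with coefficients given by the truncated moments of $V$.
Suppose that $V$ is the energy in a region $\Lambda$ of a system whose distant
parts are nearly independent. Then every coefficient is of order $|\Lambda|$,
and one would like to say the same of the remainder. However, the coefficients
describe typical configurations, whereas for fixed $\beta$ and large $\Lambda$
the expectation is carried by configurations of probability $e^{-c|\Lambda|}$.
The limit $\beta\searrow0$ and the thermodynamic (TD) limit therefore need not
commute.

Djah, Gottschalk and Ouerdiane \cite{DGO} represented the coefficients by
connected generalized Feynman graphs, for an arbitrary free measure and a local
polynomial interaction. Assuming exponential clustering, they proved that each
coefficient of the free energy density and of the moment functions has a TD
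limit. Their theorem concerns formal power series. The remainder estimates in
\cite{DGO,DGO2} are for fixed $\Lambda$, and the Borel summability proved in
\cite{GST} is for finitely many variables.

Estimates that are uniform in the volume are known when the free measure has
additional structure. For Gaussian measures we mention
\cite{Di,EMS,BCG,BFLS} and, more recently, \cite{APS,Lo}. For gases with pair
potentials, Borel summability of the high temperature series is due to Wagner
\cite{Wa}. Poisson fields with trigonometric, hence bounded, interaction are
treated in \cite{AGY}, and bounded many-body perturbations of Markov fields on
$\Z^2$ in \cite{LL}. See \cite{MM} for a systematic account of cluster
expansions. Where these methods apply they often give more than we do, such as
analyticity or decay of correlations. They rely on Gaussian integration,
independence, a Markov property or correlation inequalities, none of which is
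available for a general measure.

In this article we show that a bound on the truncated functions is enough. If
the summed truncated $n$-point functions grow at most like $A^nn!$, then for
every polynomial of degree $p$ that is bounded from below, the free energy
density differs from the first $N-1$ orders of the Feynman series by at most
$C^N(N!)^{p-1}\beta^N$, uniformly in the volume. Theorem \ref{main} proves this
under a somewhat weaker hypothesis. Neither factorial can be improved. In
particular the hypotheses of \cite{DGO} alone do not make the series
asymptotic. To our knowledge the result is new also for the non-Gaussian L\'evy
fields of \cite{DGO} with interactions of degree $p\geq4$.

The proof replaces the Boltzmann factor of each unit cell by a Taylor
polynomial of even degree. In terms of graphs, this limits the number of
interaction vertices per cell, which makes the series converge. The polynomial
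also lies above the exponential, so it defines a positive measure, and Jensen's
inequality for this measure bounds the error. Several ingredients are
classical: the polymer recursion and its inductive solution \cite{GK,BZ}, tree
estimates \cite{Ca}, and factorial bounds as a form of clustering \cite{DIS}.
The strategy of enclosing $\log Z_\Lambda$ between two cumulant expansions
appears, for Gaussian fields, in \cite{BCG}. That a large field cut-off can
make a perturbation series converge is the theme of \cite{Me}.

Some limitations should be stated. For a general measure we show that all limit
points of the free energy density have the same expansion, and we prove
existence of the limit itself only for L\'evy fields. Moment functions are
averaged over translations, and those of order above $p$ carry a cut-off that
is removed as $\beta\searrow0$. Borel summability and ultra-violet
renormalization are not addressed.

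The plan is the following. Section \ref{s2} fixes the conditions and recalls
the perturbation series. Section \ref{s3} contains the convergent expansion.
The free energy density is treated in Section \ref{s4} and the moment functions
in Section \ref{s5}. Section \ref{s6} applies the results to measures of L\'evy
type, and Section \ref{s7} proves optimality. Two technical arguments are
placed in the appendices.

\section{Perturbation series and cluster conditions}\label{s2}

Let $\phi$ be a real random field on $\R^d$ with law $\nu_0$ and expectation
$\langle\cdot\rangle$. Truncated moments are defined recursively by
\begin{equation}\label{trunc}
\Big\langle\prod_{l\in J}X_l\Big\rangle
=\sum_{I\in{\cal P}(J)}\ \prod_{B\in I}\Big\langle\prod_{l\in B}X_l\Big\rangle^{T},
\end{equation}
where ${\cal P}(J)$ is the set of partitions of $J$. As in \cite{DGO}, we write
$T$ if the $X_l$ are single fields, and $(T)$ if they are polynomials in the
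field, each treated as one object. For the cells $\Delta_j=j+[0,1)^d$,
$j\in\Z^d$, put
\[
\kappa(j_1,\ldots,j_n)=\sup_{x_l\in\Delta_{j_l}}
\big|\langle\phi(x_1)\cdots\phi(x_n)\rangle^T\big|,\qquad
K_n=\sum_{j_2,\ldots,j_n\in\Z^d}\kappa(0,j_2,\ldots,j_n).
\]
Let $K_{n,k}\leq K_n$ be the same sum, restricted to the tuples
$(0,j_2,\ldots,j_n)$ in which no cell occurs more than $k$ times. We consider
the following conditions.
\begin{enumerate}
\item $\phi$ is jointly measurable and $\nu_0$ is translation invariant;
\item All moments of $\phi(0)$ exist;
\item $K_n<\infty$ for all $n$;
\item For each $k\in\N$ there is $A_k\in[1,\infty)$ such that
$K_{n,k}\leq A_k^n\,(n-1)!$ for all $n\in\N$.
\end{enumerate}
Conditions 1 and 2 are assumed throughout. Condition 4 implies Condition 3,
since $K_n=K_{n,n}$. It holds with $A_k=2A$ if $K_n\leq A^nn!$ for some
$A\geq1$. The exponential clustering of \cite{DGO} implies Condition 3, because
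$n$ points of diameter $D$ split into two groups at distance at least $D/n$.

Let $v(\phi)=\sum_{q=0}^p\lambda_q\phi^q$ with $p\geq2$ even and $\lambda_p>0$.
For $\beta\geq0$ and a bounded measurable set $\Lambda$ of positive volume,
define
\[
V_\Lambda=\int_\Lambda v(\phi(y))\,dy,\quad
Z_\Lambda(\beta)=\langle e^{-\beta V_\Lambda}\rangle,\quad
f_\Lambda=\frac{\log Z_\Lambda}{|\Lambda|},\quad
d\nu_\Lambda=\frac{e^{-\beta V_\Lambda}}{Z_\Lambda}\,d\nu_0 .
\]
The TD limit $\Lambda\nearrow\R^d$ is that of Van Hove:
$|\{x:{\rm dist}(x,\partial\Lambda)\leq a\}|/|\Lambda|\to0$ for every $a>0$.
Let $\Lambda^+$ be the set of points at sup-distance at most $1$ from
$\Lambda$. Then $|\Lambda^+|/|\Lambda|\to1$.

We use two well-known facts, see \cite{LS} and \cite[Sect.~6]{DGO}.
\begin{itemize}
\item[F1.] The logarithm of the formal series $\langle e^{\sum t_lX_l}\rangle$
is the exponential generating series of the truncated moments of the $X_l$.
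\item[F2.] Let $J_1,\ldots,J_m$ be disjoint finite sets of ``legs'' and
$X_i=\prod_{l\in J_i}\phi(x_l)$. Then $\langle X_1\cdots X_m\rangle^{(T)}$ is
the sum of $\prod_{B\in I}\langle\prod_{l\in B}\phi(x_l)\rangle^T$ over those
partitions $I$ of $\bigcup J_i$ whose blocks connect $J_1,\ldots,J_m$.
\end{itemize}

A generalized Feynman graph $G$ has $n$ outer full vertices with one leg each
and $m$ inner full vertices with $q_1,\ldots,q_m\in\{0,\ldots,p\}$ legs. It is
given by a partition of all these legs, each block being drawn as an empty
vertex. Place the full vertices at $x_1,\ldots,x_n$ and $y_1,\ldots,y_m$. The
integrand $I_G$ is $\lambda_{q_1}\cdots\lambda_{q_m}$ times the product of the
truncated functions of the blocks. Let ${\cal F}_c(0,m)$ be the set of
connected graphs with $n=0$, and $\tilde{\cal F}(n,m)$ the set of graphs in
which each component contains an outer vertex.

By F1 and F2, the coefficient of $\beta^m$ in the formal series of
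$\log Z_\Lambda$ is
\[
a_m(\Lambda)=\frac{(-1)^m}{m!}\langle V_\Lambda^m\rangle^{(T)}
=\frac{(-1)^m}{m!}\sum_{G\in{\cal F}_c(0,m)}\int_{\Lambda^m}I_G\,dy_1\cdots dy_m .
\]
For fixed $x_1,\ldots,x_n$ let $o(y)=\prod_l\phi(x_l+y)$ and
$\Lambda'=\bigcap_l(\Lambda-x_l)$. The formal series of
$\int_{\Lambda'}\langle o(y)\rangle_{\nu_\Lambda}dy$ has the coefficients
\[
s_m(\Lambda)=\frac{(-1)^m}{m!}\int_{\Lambda'}\langle o(y)\,V_\Lambda^m\rangle^{(T)}dy ,
\]
which expand in the same way into the graphs of $\tilde{\cal F}(n,m)$. The
infinite volume coefficients of \cite[Sects.~6, 7]{DGO} are
\begin{align*}
a_m&=\frac{(-1)^m}{m!}\sum_{G\in{\cal F}_c(0,m)}\int I_G|_{y_1=0}\,dy_2\cdots dy_m,\\
s_m&=\frac{(-1)^m}{m!}\sum_{G\in\tilde{\cal F}(n,m)}\int I_G\,dy_1\cdots dy_m .
\end{align*}
For their existence no rate of decay is needed.

\begin{lem}\label{formal}
Under Condition 3 these integrals converge absolutely, and
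$a_m(\Lambda)/|\Lambda|\to a_m$, $s_m(\Lambda)/|\Lambda|\to s_m$ in the TD limit.
\end{lem}

\begin{proof}
In both integrals every component of $G$ contains a full vertex whose position
is fixed. Order the empty vertices so that each one is adjacent to a full
vertex which is fixed or adjacent to an earlier empty vertex. Bound each
truncated function by $\kappa$ and replace the integrals by sums over cells. Go
through the empty vertices in reverse order, each time summing over the full
vertices that first appear there. At an empty vertex with $l$ legs at least one
argument is held fixed, so this sum is at most $K_l$. This proves absolute
convergence.

By translation invariance, $a_m(\Lambda)/|\Lambda|$ and
$s_m(\Lambda)/|\Lambda|$ are given by the same integrals with an extra factor
$|\bigcap_w(\Lambda-w)|/|\Lambda|$, where $w$ runs over the positions of all
full vertices. This factor is at most $1$ and tends to $1$, so dominated
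convergence applies.
\end{proof}

\section{A convergent expansion for bounded degree per cell}\label{s3}

Assume Condition 4, fix $k\in\N$ and put $h=1/(2eA_k)<1$. A \emph{cell
polynomial} in $\Delta_j$ is an expression
\[
P=\sum_{l=0}^k\int_{\Delta_j^l}\phi(x_1)\cdots\phi(x_l)\,d\mu_l(x_1,\ldots,x_l)
\]
with finite complex measures $\mu_l$, where $\mu_0$ is a constant. The measures
are regarded as part of the data. With $|\mu_l|$ the total variation, set
\[
{\rm m}(P)=\sum_l|\mu_l|,\qquad \|P\|=\sum_l l!\,h^{-l}|\mu_l| .
\]
The mass ${\rm m}$ is submultiplicative, and
\begin{equation}\label{mass}
\|P\|\leq l!\,h^{-l}\,{\rm m}(P)\qquad\text{if $P$ has degree at most $l\leq k$.}
\end{equation}
Let $\Gamma\subset\Z^d$ be finite and let $P_j$ be a cell polynomial in
$\Delta_j$, with measures $\mu_{j,l}$, for each $j\in\Gamma$. For
$\emptyset\neq B\subseteq\Gamma$ put
$w(B)=\langle\prod_{j\in B}P_j\rangle^{(T)}$.

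\begin{lem}\label{activity}
There are numbers $W(B)\geq0$ with $\sum_{B\ni j}W(B)\leq e$ for all $j$, such
that $|w(B)|\leq W(B)\prod_{j\in B}\|P_j\|$.
\end{lem}

\begin{proof}
We use finitely supported multi-indices ${\bf m}=(m_j)_{j\in\Z^d}$ with
$0\leq m_j\leq k$. For ${\bf m}\neq0$ let $\kappa_{\bf m}$ be the value of
$\kappa$ on a tuple that contains each $j$ exactly $m_j$ times. For a finite
nonempty set $X\subset\Z^d$ define
\[
u_X=\sum_{{\rm supp}\,{\bf m}=X}\frac{\kappa_{\bf m}\,h^{|{\bf m}|}}{{\bf m}!}.
\]
If $|{\bf m}|=n$, there are $(n-1)!\,m_j/{\bf m}!$ tuples of type ${\bf m}$ that
begin with $j$. Since $\sharp\,{\rm supp}\,{\bf m}\leq n$, translation
invariance and Condition 4 give
\begin{equation}\label{ubound}
\sum_{X\ni j}u_X\,e^{\sharp X}\leq\sum_{n\geq1}(eh)^n\frac{K_{n,k}}{(n-1)!}
\leq\sum_{n\geq1}2^{-n}=1 .
\end{equation}

Call $(X_1,\ldots,X_s)$ a connected cover of $B$ if $\bigcup X_i=B$ and the
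intersection graph of the $X_i$ is connected. If $\sharp B=1$, the empty
sequence is also counted as a connected cover.

Expand $w(B)$ by multilinearity and Fubini's theorem, and consider the term
with $l_j$ legs in $\Delta_j$, $j\in B$. The number of ordered partitions of
these legs into blocks of types ${\bf m}^1,\ldots,{\bf m}^s$ is
${\bf l}!/\prod_i{\bf m}^i!$. By F2 the term is therefore bounded by
\[
\prod_{j\in B}l_j!\,|\mu_{j,l_j}|\ \sum_{s\geq0}\frac1{s!}
\sum_{{\bf m}^1+\cdots+{\bf m}^s={\bf l}}\ \prod_{i=1}^s
\frac{\kappa_{{\bf m}^i}}{{\bf m}^i!},
\]
where the supports of the ${\bf m}^i$ must form a connected cover of $B$. The
first product is at most $h^{|{\bf l}|}\prod_{j\in B}\|P_j\|$. Summing over
${\bf l}$, we obtain the asserted bound with
\begin{equation}\label{Wdef}
W(B)=\sum_{s\geq0}\frac1{s!}
\sum_{\substack{(X_1,\ldots,X_s)\\ \text{connected cover of }B}}
u_{X_1}\cdots u_{X_s}.
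\end{equation}
The tree estimate of Appendix \ref{sA} shows that (\ref{ubound}) implies
$\sum_{B\ni j}W(B)\leq e$.
\end{proof}

\begin{prop}\label{polymer}
If $\|P_j\|\leq1/6$ for all $j\in\Gamma$, then
\[
\Big\langle\prod_{j\in\Gamma}(1+P_j)\Big\rangle=e^{\Phi[P]}
\qquad\text{with}\qquad|\Phi[P]|\leq\sharp\Gamma .
\]
Here $\Phi[0]=0$, and $\Phi[P]$ is real if the $P_j$ are real. If the $P_j$
depend polynomially on complex parameters, $\Phi[P]$ is holomorphic on every
open set on which the assumption holds.
\end{prop}

\begin{proof}
For $S\subseteq\Gamma$ let $\Xi(S)=\langle\prod_{j\in S}(1+P_j)\rangle$. Multiply
out, apply (\ref{trunc}) and single out the block that contains a given
$j\in S$. This yields
\[
\Xi(S)=\Xi(S\setminus\{j\})+\sum_{j\in B\subseteq S}w(B)\,\Xi(S\setminus B).
\]
We show by induction on $\sharp S$ that $\Xi(S)\neq0$ and
$|\Xi(S)/\Xi(S\setminus\{j\})-1|\leq1/2$ for $j\in S$. The induction hypothesis
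gives $|\Xi(S\setminus B)/\Xi(S\setminus\{j\})|\leq2^{\sharp B-1}$. Hence, by
Lemma \ref{activity},
\[
\Big|\frac{\Xi(S)}{\Xi(S\setminus\{j\})}-1\Big|
\leq\frac12\sum_{B\ni j}W(B)\,3^{-\sharp B}\leq\frac e6<\frac12 .
\]
Now remove the elements of $\Gamma$ one at a time, in a fixed order, and let
$\Phi[P]$ be the sum of the principal logarithms of the $\sharp\Gamma$ ratios.
Each has modulus at most $\log2$, and the other properties are immediate.
\end{proof}

\section{TD limit of the free energy density}\label{s4}

We now compare the true Boltzmann factor with one to which Proposition
\ref{polymer} applies. For an odd integer $M\geq3$ let
\[
\Theta(t)=\sum_{m=0}^{M-1}\frac{(-t)^m}{m!}.
\]

\begin{lem}\label{taylor}
For $t\geq0$ one has $e^{-t}\leq\Theta(t)\leq e^{-t}+t^M/M!$. The function
$\delta(t)=t+\log\Theta(t)$ satisfies
$0\leq\Theta(t)\,\delta(t)\leq e^{2M}t^M/M!$.
\end{lem}

\begin{proof}
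The first claim is Lagrange's form of the remainder, as $M$ is odd. It gives
$0\leq\delta(t)\leq e^tt^M/M!$. Since $\Theta(t)\leq e^t$, the second claim
follows for $t\leq M$. For $t\geq M$ the terms of the alternating sum increase
in modulus, so $\Theta(t)\leq t^{M-1}/(M-1)!$. Together with $\delta(t)\leq2t$
this gives $\Theta(t)\delta(t)\leq2M\,t^M/M!$.
\end{proof}

Let $\Gamma$ be the set of $j$ for which $\Delta_j$ meets $\Lambda$, so that
$\sharp\Gamma\leq|\Lambda^+|$. Then $V_\Lambda=\sum_{j\in\Gamma}V_j$, where
$V_j=V_{\Lambda\cap\Delta_j}$ is a cell polynomial of degree at most $p$ and
mass at most $b=\sum_q|\lambda_q|$.

\begin{prop}\label{compare}
Assume Condition 4 and $v\geq0$. Let $k\geq pM$ and $R=h^p/(13\,b\,k^{p-1})$.
Then
\[
F(\beta)=\log\Big\langle\prod_{j\in\Gamma}\Theta(\beta V_j)\Big\rangle
\]
is holomorphic in $|\beta|<R$, and $|F|\leq\sharp\Gamma$ there. Its Taylor
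coefficients of order $1\leq m<M$ are the $a_m(\Lambda)$. For $0\leq\beta<R$,
\begin{equation}\label{sandwich}
0\leq F(\beta)-\log Z_\Lambda(\beta)\leq12\,\sharp\Gamma\,(\beta/R)^M .
\end{equation}
\end{prop}

\begin{proof}
For $m\leq M$ the number $(pm)!/m!$ is a product of $(p-1)m$ factors, each at
most $k$. So (\ref{mass}) gives
\begin{equation}\label{Vm}
\|V_j^m/m!\|\leq\frac{(pm)!}{m!}\,(b\,h^{-p})^m\leq(13R)^{-m}.
\end{equation}
Thus $P_j=\Theta(\beta V_j)-1$ satisfies
$\|P_j\|\leq\sum_{m\geq1}13^{-m}=1/12$ for $|\beta|<R$, and Proposition
\ref{polymer} applies with $F=\Phi[P]$. As a power series in $\beta$, the
product $\prod_j\Theta(\beta V_j)$ agrees with $e^{-\beta V_\Lambda}$ modulo
$\beta^M$. By F1 this identifies the Taylor coefficients.

Let $0<\beta<R$. By Lemma \ref{taylor},
$d\tilde\nu=e^{-F}\prod_j\Theta(\beta V_j)\,d\nu_0$ is a probability measure,
and
\[
Z_\Lambda=e^{F}\big\langle e^{-\sum_j\delta(\beta V_j)}\big\rangle_{\tilde\nu}.
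\]
Since $\delta\geq0$, we have $\log Z_\Lambda\leq F$. Put
$Q_j=e^{2M}(\beta V_j)^M/M!$. Jensen's inequality and Lemma \ref{taylor} give
\[
F-\log Z_\Lambda\leq\sum_j\langle\delta(\beta V_j)\rangle_{\tilde\nu}
\leq e^{-F}\sum_j\Big\langle Q_j\prod_{i\neq j}(1+P_i)\Big\rangle
=\frac{d}{ds}\Phi[P+sQ]\Big|_{s=0}.
\]
By (\ref{Vm}) and $e^2<13$ we have $\|Q_j\|\leq(\beta/R)^M$. Hence
$\Phi[P+sQ]$ is holomorphic and bounded by $\sharp\Gamma$ in the disc
$|s|<(R/\beta)^M/12$. Cauchy's estimate proves (\ref{sandwich}).
\end{proof}

We can now state the main result.

\begin{theo}\label{main}
Let $\nu_0$ satisfy Conditions 1, 2 and 4. There is a constant $C$, depending
only on $v$, such that for all $\Lambda$, all $\beta\geq0$ and all $N\in\N$
\begin{equation}\label{finite}
\Big|\log Z_\Lambda(\beta)-\sum_{m=1}^{N-1}a_m(\Lambda)\,\beta^m\Big|
\leq|\Lambda^+|\,\big(C\,A_{3pN}^{\,p}\,\beta\big)^N\,(N!)^{p-1}.
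\end{equation}
In particular, the series of connected generalized Feynman graphs is asymptotic
to the free energy density in the TD limit:
\begin{equation}\label{infinite}
\limsup_{\Lambda\nearrow\R^d}\Big|f_\Lambda(\beta)-\sum_{m=1}^{N-1}a_m\,\beta^m\Big|
\leq\big(C\,A_{3pN}^{\,p}\,\beta\big)^N\,(N!)^{p-1}.
\end{equation}
\end{theo}

\begin{proof}
Adding a constant $c$ to $v$ does not change the left hand side of
(\ref{finite}) if $N\geq2$, and changes it by at most $|c|\beta|\Lambda|$ if
$N=1$. So we may assume $v\geq0$. Let $M$ be the odd number in $\{N+1,N+2\}$
and apply Proposition \ref{compare} with $k=3pN\geq pM$. By Cauchy's estimate,
the $m$-th Taylor coefficient of $F$ has modulus at most
$\sharp\Gamma\,R^{-m}$.

If $\beta\leq R/2$, the terms of $F$ of order at least $N$ sum to at most
$2\,\sharp\Gamma(\beta/R)^N$. With (\ref{sandwich}), the left hand side of
(\ref{finite}) is then at most $14\,\sharp\Gamma(\beta/R)^N$.

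If $\beta>R/2$, we use $v\geq0$ and Jensen's inequality in the form
\[
|\log Z_\Lambda|\leq\beta\langle V_\Lambda\rangle=\beta|a_1(\Lambda)|
\leq\sharp\Gamma\,\beta/R .
\]
The left hand side of (\ref{finite}) is then at most
$\sharp\Gamma\big(\beta/R+\sum_{m=1}^{N-1}(\beta/R)^m\big)
\leq2\,\sharp\Gamma(2\beta/R)^N$.

In both cases it is at most $14\,\sharp\Gamma(2\beta/R)^N$. Since
$2/R=26\,b\,(2eA_{3pN})^p(3pN)^{p-1}$ and $N^N\leq e^NN!$, this proves
(\ref{finite}). Lemma \ref{formal} gives (\ref{infinite}).
\end{proof}

\begin{cor}\label{gevrey}
Suppose that $A_k\leq A\,k^\alpha$ for some $\alpha\geq0$, and let
$\gamma=p(1+\alpha)-1$. Then the right hand side of (\ref{infinite}) is at most
$C_1^N(N!)^\gamma\beta^N$. For small $\beta$ there is $N=N(\beta)$ for which it
is at most $\exp(-c\,\beta^{-1/\gamma})$, where $c>0$. If $K_n\leq A^nn!$ for
all $n$, this holds with $\gamma=p-1$.
\end{cor}

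\begin{proof}
Use $N^N\leq e^NN!$ for the first bound. For the second, take
$N=\lfloor(eC_1\beta)^{-1/\gamma}\rfloor$, so that
$(C_1N^\gamma\beta)^N\leq e^{-N}$.
\end{proof}

\section{TD limit of moment functions}\label{s5}

The same comparison applies to the moments of $\nu_\Lambda$. Fix
$x_1,\ldots,x_n$, recall $o(y)$ and $\Lambda'$ from Section \ref{s2}, and define
\[
\tilde o=\begin{cases}o&\text{if }n\leq p,\\
o\,1_{\{|o|\leq1/\beta\}}&\text{if }n>p,\end{cases}
\qquad
S_\Lambda(\beta)=\frac1{|\Lambda|}\int_{\Lambda'}
\langle\tilde o(y)\rangle_{\nu_\Lambda}\,dy .
\]

\begin{theo}\label{moments}
Let $\nu_0$ satisfy Conditions 1, 2 and 4. For every $N\in\N$ there are
$C,\beta_0>0$ such that
\[
\limsup_{\Lambda\nearrow\R^d}\Big|S_\Lambda(\beta)-\sum_{m=0}^{N-1}s_m\,\beta^m\Big|
\leq C\beta^N\qquad\text{for }0<\beta\leq\beta_0 .
\]
\end{theo}

\begin{proof}
We may assume $N\geq2$ and $v\geq1$. Replacing $\phi$ by $\phi(\ell\,\cdot)$
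with $\ell\in\N$ multiplies $v$ by $\ell^d$ and the numbers in Condition 4 by
at most $\ell^d$. So we may also assume $|x_l-x_{l'}|_\infty\leq1/2$ for all
$l,l'$. Constants below do not depend on $\Lambda$ or $\beta$.

Let $Y_j=\{y:x_l+y\in\Lambda\cap\Delta_j\text{ for all }l\}$, so $|Y_j|\leq1$.
Put $O_j=\int_{Y_j}o\,dy$ and $\tilde O_j=\int_{Y_j}\tilde o\,dy$, and let $O$
and $\tilde O$ be their sums over $j\in\Gamma$. Each $O_j$ is a cell
polynomial. Take $M>2N$ odd and $t=\pm\beta^N$.

For $n\leq p$, the inequality between geometric and arithmetic means gives
$|O_j|\leq\int_{\Lambda\cap\Delta_j}|\phi|^n\leq CV_j$. For $n>p$ we have
$|\tilde O_j|\leq1/\beta$. In both cases $|t\tilde O_j|\leq1+\beta V_j$ for
small $\beta$. From $e^x\leq1+x+\frac12x^2e^{|x|}$ we get
\[
e^{-\beta V_j+t\tilde O_j}\leq e^{-\beta V_j}(1+t\tilde O_j)+2t^2\tilde O_j^2 .
\]
We have $\tilde O_j^2\leq\int_{Y_j}o^2$ and
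$|\tilde O_j-O_j|\leq\beta^N\int_{Y_j}|o|^{N+1}$. By Lemma \ref{taylor},
\[
|e^{-\beta V_j}\tilde O_j-\Theta(\beta V_j)O_j|
\leq|\tilde O_j-O_j|+|O_j|(\beta V_j)^M .
\]
Therefore
\begin{equation}\label{major}
e^{-\beta V_j+t\tilde O_j}\leq\Theta(\beta V_j)(1+tO_j)+\beta^{2N}E_j,
\end{equation}
where $E_j=(1+O_j^2)V_j^M+3\int_{Y_j}(1+o^{2N+2})\,dy$.

The right hand side of (\ref{major}) is built from cell polynomials of bounded
degree and mass. Choose $k$ larger than all degrees that occur. By Proposition
\ref{polymer},
\[
\Psi(\beta,t,u)=\log\Big\langle\prod_{j\in\Gamma}
\big(\Theta(\beta V_j)(1+tO_j)+uE_j\big)\Big\rangle
\]
is holomorphic and bounded by $\sharp\Gamma$ in a polydisc around $0$ that does
not depend on $\Lambda$, and $\Psi(\beta,0,0)=F(\beta)$. We apply in turn
Jensen's inequality for $\nu_\Lambda$, (\ref{major}), and Cauchy's estimates
together with (\ref{sandwich}):
\begin{align*}
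t\langle\tilde O\rangle_{\nu_\Lambda}
\leq\log\langle e^{t\tilde O}\rangle_{\nu_\Lambda}
&\leq\Psi(\beta,t,\beta^{2N})-\log Z_\Lambda\\
&\leq t\,\partial_t\Psi(\beta,0,0)+C\,\sharp\Gamma\,\beta^{2N}.
\end{align*}
Taking both signs of $t$ gives
$|\langle\tilde O\rangle_{\nu_\Lambda}-\partial_t\Psi(\beta,0,0)|
\leq C\,\sharp\Gamma\beta^N$. The function
\[
\partial_t\Psi(\beta,0,0)=e^{-F(\beta)}\Big\langle O\prod_j\Theta(\beta V_j)\Big\rangle
\]
is holomorphic and bounded by $C\,\sharp\Gamma$ in a fixed disc. Its Taylor
coefficients of order $m<M$ are $(-1)^m\langle O\,V_\Lambda^m\rangle^{(T)}/m!$,
by F1. Hence
\begin{equation}\label{grid}
\Big|\langle\tilde O\rangle_{\nu_\Lambda}-\sum_{m=0}^{N-1}
\frac{(-\beta)^m}{m!}\langle O\,V_\Lambda^m\rangle^{(T)}\Big|
\leq C\,|\Lambda^+|\,\beta^N .
\end{equation}

By translation invariance, (\ref{grid}) also holds if the grid of cells is
shifted by any vector in $[0,1)^d$. For given $y$, the set of shifts for which
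all points $x_l+y$ lie in one cell has a measure $\omega\geq2^{-d}$ that does
not depend on $y$. So the averages of $O$ and $\tilde O$ over the shifts are
$\omega\int_{\Lambda'}o$ and $\omega\int_{\Lambda'}\tilde o$. Average
(\ref{grid}), divide by $\omega|\Lambda|$ and use Lemma \ref{formal}.
\end{proof}

\section{Application to measures of L\'evy type and charged particles}\label{s6}

Let $\eta$ be the white noise on $\R^d$ with L\'evy characteristic
\[
\psi(t)=iat-\frac{\sigma^2}2t^2+z\int(e^{ist}-1)\,dr(s),
\]
where $r$ is a probability measure with all moments. The Poisson part of $\eta$
is an ideal gas with activity $z$ and charge distribution $r$. For
$g\in\bigcap_{1\leq q<\infty}L^q(\R^d)$, the static field $\phi=g*\eta$ is
continuous in mean square, so it has a jointly measurable version. Conditions 1
and 2 hold, and, cf.\ \cite[Sect.~4]{DGO},
\begin{equation}\label{levy}
\langle\phi(x_1)\cdots\phi(x_n)\rangle^T=c_n\int\prod_{l=1}^ng(x_l-y)\,dy,
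\end{equation}
with $c_n=\delta_{n,1}a+\delta_{n,2}\sigma^2+z\int s^n\,dr$. The energy
$V_\Lambda$ contains up to $p$-body forces between the charges, and the limit
of $f_\Lambda(\beta)$ is $\beta$ times the pressure in the normalization of
\cite[Sect.~8]{DGO}.

Let $\bar g_j$ be the supremum of $|g|$ on $j+(-1,1)^d$. We consider three
cases, each with arbitrary $a$, $\sigma$ and $z\geq0$.
\begin{itemize}
\item[(a)] $\sum_j\bar g_j^{\,\theta}<\infty$ and
$\int e^{t|s|^\theta}dr(s)<\infty$ for some $\theta\in(0,1]$ and $t>0$.
\item[(b)] $g$ is bounded with compact support, and $r$ is arbitrary.
\item[(c)] $d=2$, $g$ is the Green's function of $-\Delta+m_0^2$ with $m_0>0$,
and $r$ has compact support.
\end{itemize}
The regularized kernels of \cite{DGO} belong to the Schwartz space ${\cal S}$,
so they satisfy the first requirement in (a) for every $\theta$. For
$\theta=1$, case (a) admits long range kernels such as
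$(1+|x|)^{-d-\epsilon}$. Case (c) has no ultra-violet cut-off.

\begin{prop}\label{levyprop}
Condition 4 holds in all three cases. One can take $A_k=A\,k^{1/\theta-1}$ in
case (a) and $A_k=A$ in case (c), for some $A$.
\end{prop}

\begin{proof}
Fix $n$ and let $g_j=\sup_{x\in\Delta_j}\|g\|_{L^n(x-\Delta_0)}\leq\bar g_j$.
Splitting the integral (\ref{levy}) into cells and using H\"older's inequality
gives $\kappa(j_1,\ldots,j_n)\leq|c_n|\sum_i\prod_lg_{j_l-i}$. Hence
\begin{equation}\label{Klevy}
K_{n,k}\leq|c_n|\sideset{}{'}\sum_{j_1,\ldots,j_n}g_{j_1}\cdots g_{j_n},
\end{equation}
where the prime means that no cell occurs more than $k$ times.

In case (b) the sum vanishes if $n>k\,\sharp\{j:\bar g_j\neq0\}$, and it is
finite for the remaining $n$.

In case (c), $|g(x)|\leq C(1+\log_+(1/|x|))e^{-m_0|x|}$ and
$\int_{\R^2}\log_+^n(1/|x|)\,dx=\pi\,n!/2^n$. So $g_j\leq C'n\,e^{-m_0|j|}$.
As $|c_n|\leq C^n$, we get $K_n\leq(C''n)^n\leq(eC'')^nn!$.

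In case (a) let $e_k(x)=\sum_{l=0}^kx^l/l!$. For $x>0$,
\[
(\log e_k)'(x)=\frac{e_{k-1}(x)}{e_k(x)}\leq\min(1,k/x)\leq(k/x)^{1-\theta},
\]
so $\log e_k(x)\leq k^{1-\theta}x^\theta/\theta$. The sum in (\ref{Klevy}) is at
most $n!$ times the coefficient of $x^n$ in $\prod_je_k(x\bar g_j)$. With
$D=k^{1-\theta}\sum_j\bar g_j^{\,\theta}$, this coefficient is at most
\[
\inf_{x>0}x^{-n}e^{Dx^\theta/\theta}=(eD/n)^{n/\theta}.
\]
The assumption on $r$ gives $|c_n|\leq C^nn^{n/\theta}$. Hence
$K_{n,k}\leq n!\,(C'k^{1/\theta-1})^n$.
\end{proof}

Combining this with Sections \ref{s4} and \ref{s5} and with Appendix \ref{sB},
we obtain:

\begin{theo}\label{levytheo}
In cases (a), (b) and (c), the conclusions of Theorems \ref{main} and
\ref{moments} hold for every $v$. Corollary \ref{gevrey} holds with
$\gamma=p/\theta-1$ in case (a) and $\gamma=p-1$ in case (c). In case (a) with
$g\in{\cal S}$, and in cases (b) and (c), the limit
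\[
f(\beta)=\lim_{L\to\infty,\ L\in\N}f_{[0,L)^d}(\beta)
\]
exists for every $\beta\geq0$, and $\sum_ma_m\beta^m$ is its asymptotic series
at $\beta=0$.
\end{theo}

The two-dimensional gas of \cite[Sect.~8]{DGO}, with charges $\pm c$ and a
Gaussian background, is case (c) with $p=2$. Its formal equation of state is
thus the asymptotic expansion of the actual pressure, at every activity.

\section{Optimality of the bounds}\label{s7}

We first show that the exponents in Corollary \ref{gevrey} and Theorem
\ref{levytheo} cannot be lowered.

\begin{prop}
Let $a=\sigma=0$, $z>0$, $0\leq g\in{\cal S}$ with $g\neq0$, and $v=\phi^p$.
Let $r((s,\infty))=e^{-s^\theta}$ for $s\geq0$, where $\theta\in(0,1]$. Then no
remainder bound $C^N(N!)^{\gamma}\beta^N$ with $\gamma<p/\theta-1$ holds for
all $N$ and small $\beta$. For $\theta=1$ this measure satisfies
$K_n\leq A^nn!$.
\end{prop}

\begin{proof}
Here $c_n=z\int_0^\infty t^{n/\theta}e^{-t}dt\geq c^n(n!)^{1/\theta}$ for some
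$c>0$. All graphs are nonnegative. Keeping only the graph with a single empty
vertex, we find
\[
|a_m|\geq\frac{c_{pm}}{m!}\Big(\int g^p\,dx\Big)^m\geq c_0^{\,m}\,(m!)^{p/\theta-1}
\]
with a constant $c_0>0$. On the other hand, dividing the supposed remainder
bound by $\beta^N$ and letting $\beta\searrow0$ gives
$|a_N|\leq C^N(N!)^\gamma$. For $\theta=1$ we have $c_n=z\,n!$, and
(\ref{Klevy}) gives $K_n\leq z\,n!\,(\sum_j\bar g_j)^n$.
\end{proof}

Next we show that $A^nn!$ is the exact threshold for growth conditions on
$K_n$. The example adds rare, very large grains to the field. They hardly
affect the truncated functions, but they can cover all of space at a negligible
cost per unit volume.

\begin{theo}\label{sharp}
Let $M_n>0$ satisfy $(M_n/n!)^{1/n}\to\infty$. There are a translation
invariant mixing measure $\nu_0$ with smooth paths and $K_n\leq M_n$ for all
$n$, and a quadratic polynomial $v\geq0$, such that
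\[
\liminf_{\Lambda\nearrow\R^d}f_\Lambda(\beta)\geq a_1\beta+\beta
\qquad\text{for all }\beta>0 .
\]
If $d\geq2$, the measure clusters exponentially, so it satisfies the hypotheses
of \cite[Sects.~2, 6]{DGO}.
\end{theo}

\begin{proof}
Let $\chi$ be smooth with $1_{[-1,1]^d}\leq\chi\leq1_{[-2,2]^d}$. Given radii
$R_i\geq i^2$, let $\Pi_i$, $i\in\N$, be independent Poisson processes on
$\R^d$ with intensities $z_i=2^{-i}e^{-R_i^d/i}$, and set
\[
\phi(x)=\sum_i\phi_i(x),\qquad
\phi_i(x)=\sum_{y\in\Pi_i}\chi\big((x-y)/R_i\big).
\]
Since $\sum_iz_iR_i^d<\infty$, the sum is locally finite and the paths are
smooth. The field is mixing because it is a translation covariant function of a
Poisson process. Its truncated functions are
$\sum_iz_i\int\prod_l\chi((x_l-y)/R_i)\,dy$, so
\[
K_n\leq\sum_iz_i(6R_i)^{dn}.
\]
For every value of $R_i$ we have
$e^{-R_i^d/i}(6R_i)^{dn}\leq(6^di)^nn!$, which is at most $M_n$ for all but
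finitely many $n$. Choose $R_i$ so large that the left hand side is at most
$M_n$ for these $n$ as well. Then $K_n\leq M_n$ for all $n$.

A truncated function with two arguments at sup-distance $D$ is at most
$\sum_{i:\,4R_i\geq D}z_i(4R_i)^d$. For $d\geq2$ this decays exponentially in
$D$, since $R_i^d/i\geq R_i^{3/2}$.

Let $v(\phi)=(\phi-\langle\phi(0)\rangle-5^d)^2$, so that
$a_1=-\langle v(\phi(0))\rangle$. For $1\leq t\leq5^d$,
\[
\langle v(\phi(0)+t)\rangle=-a_1+t^2-2\cdot5^d\,t\leq-a_1-1 .
\]
As $\phi_i(0)\to0$ in $L^2$, there are $\epsilon_i\to0$ such that
$\langle v(\phi(0)-\phi_i(0)+t)\rangle\leq-a_1-1+\epsilon_i$ for these $t$.

Fix $i$ and tile $\R^d$ by half-open cubes of side $R_i$. Let $n_\Lambda$ be
the number of cubes within sup-distance $2R_i$ of $\Lambda$, so that
$n_\Lambda/|\Lambda|\to R_i^{-d}$. The event that each of them contains exactly
one point of $\Pi_i$ has probability $(z_iR_i^de^{-z_iR_i^d})^{n_\Lambda}$. On
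this event $1\leq\phi_i\leq5^d$ throughout $\Lambda$. Restrict the expectation
in $Z_\Lambda$ to the event, and apply Jensen's inequality to the field
$\phi-\phi_i$, which is independent of $\Pi_i$. This gives
\[
\liminf_{\Lambda\nearrow\R^d}f_\Lambda(\beta)
\geq R_i^{-d}\log(z_iR_i^d)-z_i+\beta(a_1+1-\epsilon_i).
\]
The first term is at least $-1/i-iR_i^{-d}\log2$. Let $i\to\infty$.
\end{proof}

\appendix

\section{A tree estimate}\label{sA}

For completeness we include the standard argument, cf.\ \cite{Ca}, by which
(\ref{ubound}) bounds the sums (\ref{Wdef}). For a finite set $X_0$ and
$H\geq0$ define
\[
\tau_H(X_0)=\sum_{s\geq0}\frac1{s!}\sum_{\cal T}\sum_{X_1,\ldots,X_s}
\prod_{i=1}^su_{X_i}\prod_{\{i,i'\}\in{\cal T}}1_{\{X_i\cap X_{i'}\neq\emptyset\}},
\]
where ${\cal T}$ runs over the trees on $\{0,\ldots,s\}$ with root $0$ and
height at most $H$. Removing the root leaves an unordered family of rooted
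trees. Hence
\[
\tau_0=1,\qquad
\tau_{H+1}(X)=\exp\Big(\sum_{Y\cap X\neq\emptyset}u_Y\,\tau_H(Y)\Big).
\]
By induction and (\ref{ubound}), $\tau_H(X)\leq e^{\sharp X}$ for all $H$.

If $(X_1,\ldots,X_s)$ is a connected cover of a set $B\ni j$, then the
intersection graph of $(\{j\},X_1,\ldots,X_s)$ has a spanning tree. The cover
determines $B$. Therefore
$\sum_{B\ni j}W(B)\leq\sup_H\tau_H(\{j\})\leq e$.

\section{Existence of the pressure}\label{sB}

We prove the existence of the limit in Theorem \ref{levytheo} by approximate
subadditivity. The decoupling by H\"older's inequality is in the spirit of the
hypermixing method \cite{CK}.

In the cases considered, $g=g_0+g_1$, where $g_0$ has compact support and
$g_1\in{\cal S}$. In case (b) we take $g_1=0$, and in cases (b) and (c) we put
$\theta=1$. We may assume $v\geq1$. With $c=\sup|v'|/v$ we then have
\begin{equation}\label{loglip}
e^{-c|t|}v(s)\leq v(s+t)\leq e^{c|t|}v(s).
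\end{equation}
Write $Z_L$ and $f_L$ for the quantities in $[0,L)^d$, and let
$H=\beta\langle v(\phi(0))\rangle L^d$. By Jensen's inequality,
$e^{-H}\leq Z_L\leq1$.

Let $\eta_j$ be the restriction of the noise to $\Delta_j$. The variables
\[
\xi_j=\sup_x\,(1+|x-j|)^{6d/\theta}\,|g_1*\eta_j(x)|
\]
are independent and identically distributed, and $\xi_j^\theta$ has an
exponential moment. This is trivial if $g_1=0$. Otherwise, the deterministic
part of the noise contributes a constant. The Gaussian part contributes an
almost surely finite seminorm of a Gaussian vector, which has exponential
moments by Fernique's theorem \cite{Fe}. The Poisson part contributes at most
$C\sum|s|^\theta$ to $\xi_j^\theta$, the sum running over the charges in
$\Delta_j$. By convexity there is thus $t_0>0$ with
\begin{equation}\label{xi}
\log\langle e^{t\xi_j^\theta}\rangle\leq Ct\qquad(0\leq t\leq t_0).
\end{equation}

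Let $L$ be large and $\ell=\lceil\sqrt L\rceil$. Tile $\R^d$, starting at the
origin, by half-open cubes $C_i'$ of side $L+2\ell$, and let $C_i$ be the
concentric cubes of side $L$. Put
\[
\phi^i=g*(1_{C_i'}\eta),\qquad U_i=\beta\int_{C_i}v(\phi^i)\,dx,\qquad
\hat U_i=\min(U_i,H).
\]
The $U_i$ are independent and identically distributed. Once $\ell$ exceeds the
range of $g_0$, we have almost everywhere on $C_i$
\[
|\phi-\phi^i|\leq\zeta_i:=\sum_{j\notin C_i'}\sup_{C_i}|g_1*\eta_j|,
\qquad \zeta_i^\theta\leq\sum_j\epsilon_{ij}\,\xi_j^\theta .
\]
Here $\epsilon_{ij}=\sup_{x\in C_i}(1+|x-j|)^{-6d}$ for $j\notin C_i'$, and
$\epsilon_{ij}=0$ otherwise. Both $\sum_i\epsilon_{ij}$ and
$\sum_j\epsilon_{ij}$ are $O(L^d\ell^{-5d})=o(L^{-d})$, uniformly in the other
index.

Fix $q>1$ with conjugate exponent $q'$, and fix $\epsilon>0$. By (\ref{loglip})
and $1-e^{-x}\leq x^\theta$,
\[
\beta V_{C_i}\geq e^{-c\zeta_i}\hat U_i\geq\hat U_i-H(c\zeta_i)^\theta .
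\]
The cube $[0,L')^d$ contains $n=\lfloor L'/(L+2\ell)\rfloor^d$ of the $C_i'$,
say those with $i\leq n$. Drop the nonnegative energy outside the corresponding
$C_i$, and use H\"older's inequality and $e^{-q\hat U_i}\leq e^{-\hat U_i}$.
This gives
\begin{align*}
\log Z_{L'}&\leq\frac nq\log\langle e^{-\hat U_1}\rangle
+\frac1{q'}\sum_j\log\Big\langle
\exp\Big(q'Hc^\theta\xi_j^\theta\sum_{i\leq n}\epsilon_{ij}\Big)\Big\rangle\\
&\leq\frac nq\log\langle e^{-\hat U_1}\rangle+n .
\end{align*}
The last step holds for large $L$, uniformly in $L'$, by (\ref{xi}) and
$H=O(L^d)$.

The variable $\zeta_1$ is independent of $U_1$. For large $L$, Markov's
inequality shows that $\zeta_1\leq\epsilon$ with probability at least $1/2$. By
(\ref{loglip}) and Jensen's inequality,
\[
Z_L\geq\tfrac12\big\langle\exp(-e^{c\epsilon}U_1)\big\rangle
\geq\tfrac12\langle e^{-U_1}\rangle^{e^{c\epsilon}} .
\]
Hence $\langle e^{-\hat U_1}\rangle\leq\langle e^{-U_1}\rangle+e^{-H}
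\leq3Z_L^{\,e^{-c\epsilon}}$, and so
\[
\limsup_{L'\to\infty}f_{L'}\leq
\frac{q^{-1}(\log3+e^{-c\epsilon}L^df_L)+1}{(L+2\ell)^d}.
\]
The sequence $f_L$ is bounded. Let $L\to\infty$ along a subsequence that
attains its lower limit, and then let $q\searrow1$ and $\epsilon\searrow0$.
This proves $\limsup f_L\leq\liminf f_L$. \qed

\end{document}
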